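\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{defin}[para]{Definition}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\overline{\mathbb{Y}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Connectedness of special cycles]{On the connectedness of special cycles on unitary Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vandenbergen's theorem, conjectured by Kudla and Rapoport, that every intersection of special cycles on the Rapoport-Zink space for $GU(1,n-1)$ at an inert prime is connected. Any two Bruhat-Tits strata in such an intersection are joined by an explicit chain of strata, obtained by alternately enlarging a lattice and its dual. The proof uses no diagonalization, no dimension formula and no theory of buildings. The same two operations also yield Vandenbergen's recursive description of the reduced locus.
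\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Motivation.}
At an odd inert prime $p$, the supersingular locus of the Shimura variety for $GU(1,n-1)$ is uniformized by a formal moduli space $\cN$ of $p$-divisible groups. Vollaard \cite{Vo} and Vollaard and Wedhorn \cite{VW} determined the structure of $\cN_\red$. Kudla and Rapoport introduced special cycles $\cZ(x)\subseteq\cN$. They conjectured that a nonempty intersection of $n$ of them with non-singular fundamental matrix is connected, and that its intersection number is given by a derivative of a representation density (\cite{KR}, Conj.\ 1.3). The second assertion is a theorem of Li and Zhang \cite{LZ}.

The first assertion was proved by Vandenbergen \cite{Va}, for any number of cycles, building on work of Terstiege \cite{Te} for $n=3$. We know of no other proof in the literature. It diagonalizes the fundamental matrix, treats vectors of valuation $0$, $1$ and at least $2$ separately, and combines these cases, with the help of a pure-dimensionality theorem, into an algorithm which computes the intersection. Connectedness is then inherited from an auxiliary Bruhat-Tits building. Our purpose is to replace this argument (Sections 5--9 of \cite{Va}) by one elementary lemma and one induction.

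\medskip
\noindent\textbf{Main results.}
Put $O:=\mathbb{Z}_{p^2}$. Special cycles are indexed by the vectors of an $n$-dimensional non-degenerate hermitian space $(C,h)$ over $\QQ_{p^2}$. An $O$-lattice $\Lambda\subset C$, with dual $\Lambda^\sharp:=\{c\in C\mid h(c,\Lambda)\subseteq O\}$, is called a \emph{vertex} if
\[ p\Lambda\subseteq\Lambda^\sharp\subseteq\Lambda. \]
The set $\cL$ of vertices indexes the closed Bruhat-Tits strata $\cN_\Lambda\subseteq\cN_\red$. For an arbitrary tuple $\ux=(x_1,\dots,x_m)$ in $C$, we set
\[ \cZ(\ux):=\cZ(x_1)\cap\dots\cap\cZ(x_m),\qquad
\cS(\ux):=\{\Lambda\in\cL\mid x_1,\dots,x_m\in\Lambda^\sharp\}. \]
The passage from geometry to lattices is the following known statement (cf.\ \cite{KR}, Prop.\ 4.1, and \cite{Va}, Prop.\ 4.9), which we reprove.

\begin{prop}\label{union}
The set $\cZ(\ux)(\FF)$ of points over $\FF:=\overline{\FF}_p$ is the union of the sets $\cN_\Lambda(\FF)$ for $\Lambda\in\cS(\ux)$.
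\end{prop}

We then construct paths in $\cS(\ux)$ directly, without first computing this set.

\begin{thm}\label{path}
Let $\Lambda,\Lambda'\in\cS(\ux)$, and choose $k\geq0$ with $p^k(\Lambda')^\sharp\subseteq\Lambda^\sharp$. Then $\cS(\ux)$ contains a chain of vertices
\[ \Lambda=\Lambda_0\subseteq\Lambda_1\supseteq\Lambda_2\subseteq\dots\supseteq\Lambda_{2k}\subseteq\Lambda'. \]
\end{thm}

Since the $\cN_\Lambda$ are irreducible, this gives the main theorem. The empty scheme counts as connected.

\begin{thm}[Vandenbergen, \cite{Va}, Thm.\ 1.4]\label{main}
For every $m$ and all special homomorphisms $x_1,\dots,x_m$, the scheme $\cZ(x_1,\dots,x_m)_\red$ is connected.
\end{thm}

We impose no condition on the fundamental matrix $T(\ux):=(h(x_i,x_j))_{i,j}$. In particular, isotropic or linearly dependent $x_i$ need no separate treatment. Besides representability and the Dieudonn\'e-theoretic description of $\FF$-points, the proof uses just two facts from the literature: the $\cN_\Lambda$ are irreducible, and they cover $\cN_\red$. It uses no result of \cite{Va}. Nor does it use the connectedness of $\cN_\red$ or of the building, which it recovers in the case $\ux=(0)$.

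The step from $\Lambda_0$ to $\Lambda_2$ is a variant of Kneser's neighbour construction (\cite{Kn}; see \cite{Sch} for hermitian lattices), with a submodule $Y$ in place of a single vector. Its descending half comes from Vollaard's description of the vertices inside a given vertex by isotropic subspaces, and is also used in \cite{Va}, Lemmas 8.4 and 9.10. This half applies only to a vertex which contains $Y$. In \cite{Va}, such a vertex is found by passing to maximal type, which requires pure-dimensionality, and by studying the Frobenius on the associated Dieudonn\'e module (\cite{Va}, Lemmas 8.2 and 9.9). We observe instead that $\Lambda+Y$ is already a vertex. The other simplification is to take $Y$ from the target $\Lambda'$ rather than from the $x_i$. The induction then ends at $\Lambda'$ itself, so that no base cases have to be analysed.

\medskip
\noindent\textbf{Structure.}
Section 2 fixes notation. Section 3 states the facts we need about the strata and proves the lemma on vertices. Prop.\ \ref{union} is proved in Section 4, and Thms.\ \ref{path} and \ref{main} in Section 5. Section 6 is a complement, not needed for connectedness, in which the same lemma gives the recursive formulae of \cite{Va}.

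\section{Basic definitions}

This section recalls material from \cite{Vo}, Section 1, and \cite{KR}, Section 2.1. We normalize the hermitian form as in \cite{Va}.

\begin{para}
Let $p$ be an odd prime and $n\geq1$. Write $W$ for the Witt ring of $\FF$, $W_\QQ$ for its fraction field and $\sigma$ for the Frobenius. We regard $O$ as a subring of $W$. A \emph{unitary $p$-divisible group of signature $(r,s)$} over a $W$-scheme is a $p$-divisible group of dimension $r+s$ and height $2(r+s)$ with an $O$-action and a $p$-principal polarization, subject to two conditions: the Rosati involution induces $\sigma$ on $O$, and each $\alpha\in O$ has characteristic polynomial $(T-\alpha)^r(T-\alpha^\sigma)^s$ on the Lie algebra.

Fix a supersingular such group $\XX$ of signature $(1,n-1)$ over $\FF$. For a $W$-scheme $S$ on which $p$ is locally nilpotent, put $\overline S:=S\times_W\FF$. Then $\cN(S)$ is the set of isomorphism classes of pairs $(X,\rho)$, where $X$ is unitary of signature $(1,n-1)$ over $S$ and $\rho:X\times_S\overline S\to\XX\times_\FF\overline S$ is an $O$-linear quasi-isogeny of height $0$. Both $\rho$ and the isomorphisms must respect the polarizations, locally up to a factor in $\mathbb{Z}_p^\times$. This functor is a formal scheme, locally formally of finite type over $W$. Thus $\cN_\red$ is locally of finite type over $\FF$.
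\end{para}

\begin{para}
Let $N=N_0\oplus N_1$ be the covariant isocrystal of $\XX$, graded by the $O$-action, with operators $F,V$ and polarization form $\langle\,,\rangle$. Choose $\delta\in O^\times$ with $\delta^\sigma=-\delta$. On $N_0$ we consider the form
\[ h(a,b):=(p\delta)^{-1}\langle a,Fb\rangle, \]
which is linear in $a$ and $\sigma$-linear in $b$. Let $C\subset N_0$ be the fixed space of $V^{-1}F$. Then $N_0=C\otimes_{\QQ_{p^2}}W_\QQ$, and $h$ is a non-degenerate hermitian form on $C$. Expanding $a$ in a basis of $C$ shows that
\begin{equation}\label{sym}
h(c,a)=h(a,c)^\sigma\qquad\text{for }c\in C,\ a\in N_0.
\end{equation}
For a $W$-lattice $A\subset N_0$, put $A^\sharp:=\{b\in N_0\mid h(b,A)\subseteq W\}$.
\end{para}

\begin{prop}[Vollaard; see \cite{KR}, Section 2.1]\label{points}
The points of $\cN(\FF)$ correspond bijectively to the $W$-lattices $A\subset N_0$ for which $pA\subseteq A^\sharp\subseteq A$ and $A/A^\sharp$ has length $1$. The Dieudonn\'e module of the point $A$ is $A\oplus F^{-1}A^\sharp$.
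\end{prop}

\section{The Bruhat-Tits stratification}

In this section we state the geometric input, and then give two ways of making a new vertex from a given one. For $\Lambda\in\cL$, write $\Lambda_W:=\Lambda\otimes_OW\subset N_0$ and
\[ \cV(\Lambda):=\{A\in\cN(\FF)\mid A\subseteq\Lambda_W\}. \]

\begin{thm}[Vollaard-Wedhorn]\label{vw}
\leavevmode
\begin{enumerate}
\item For every vertex $\Lambda$, there is a nonempty irreducible closed subvariety $\cN_\Lambda\subseteq\cN_\red$ with $\cN_\Lambda(\FF)=\cV(\Lambda)$.
\item Every point of $\cN(\FF)$ lies in $\cV(\Lambda)$ for some vertex $\Lambda$.
\end{enumerate}
\end{thm}

These are \cite{VW}, Thm.\ A, and \cite{Vo}, Thm.\ 1; both are restated in \cite{KR}, Section 2.2.

\begin{para}
On $O$-lattices in $C$, duality is an involution which reverses inclusions. Using dual bases of $\Lambda$ and $\Lambda^\sharp$, one sees that $\Lambda_W=\{a\in N_0\mid h(a,\Lambda^\sharp)\subseteq W\}$. Hence \eqref{sym} gives, for $A\in\cN(\FF)$ and $\Lambda\in\cL$,
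\begin{equation}\label{stratum}
A\in\cV(\Lambda)\iff\Lambda^\sharp\subseteq A^\sharp.
\end{equation}
\end{para}

\begin{lem}\label{key}
Let $\Lambda$ be a vertex and $Y\subset C$ a finitely generated $O$-submodule.
\begin{enumerate}
\item If $pY\subseteq\Lambda^\sharp$ and $ph(Y,Y)\subseteq O$, then $\Lambda+Y$ is a vertex.
\item If $Y\subseteq\Lambda$ and $h(Y,Y)\subseteq O$, then $\Lambda^\sharp+Y$ is the dual of a vertex contained in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\tilde\Lambda:=\Lambda+Y$. The form $ph$ is $O$-valued on $\Lambda\times\Lambda$, on $Y\times\Lambda$ and on $Y\times Y$, hence on $\tilde\Lambda\times\tilde\Lambda$. This is the first inclusion in
\[ p\tilde\Lambda\subseteq\tilde\Lambda^\sharp\subseteq\Lambda^\sharp\subseteq\Lambda\subseteq\tilde\Lambda, \]
and the others are clear.

(2) Define $\hat\Lambda\subseteq\Lambda$ by $\hat\Lambda^\sharp=\Lambda^\sharp+Y$. The form $h$ is $O$-valued on $\Lambda^\sharp\times\Lambda^\sharp$, on $\Lambda^\sharp\times Y$ and on $Y\times Y$, hence on $\hat\Lambda^\sharp\times\hat\Lambda^\sharp$. This is the last inclusion in
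\[ p\hat\Lambda\subseteq p\Lambda\subseteq\Lambda^\sharp\subseteq\hat\Lambda^\sharp\subseteq\hat\Lambda, \]
and again the others are clear.
\end{proof}

\section{Special cycles}

We now recall the cycles of Kudla and Rapoport and prove Prop.\ \ref{union}.

\begin{defin}[Kudla-Rapoport, \cite{KR}, Defs.\ 3.1 and 3.2]
Let $\YY$ be the supersingular unitary $p$-divisible group of signature $(0,1)$ over $\FF$, and $\overline Y$ its canonical lift to $W$. A \emph{special homomorphism} is an element $x$ of $\VV:=\mathrm{Hom}_O(\YY,\XX)\otimes\QQ$. A point $(X,\rho)\in\cN(S)$ belongs to the \emph{special cycle} $\cZ(x)$ if the quasi-homomorphism $\rho^{-1}\circ x$ over $\overline S$ comes from a homomorphism $\overline Y\times_WS\to X$.
\end{defin}

\begin{para}
Each $\cZ(x)$ is a closed formal subscheme of $\cN$ (\cite{KR}, Prop.\ 3.5). The Dieudonn\'e module of $\YY$ has a graded basis $e_0,e_1$ with $Fe_1=e_0$ and $Fe_0=pe_1$, and $x\mapsto x(e_0)$ identifies $\VV$ with $C$ (\cite{KR}, Remark 2.5 and Lemma 3.9). We make this identification throughout.

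A point $A\in\cN(\FF)$ lies on $\cZ(x)$ exactly when $x$ maps $e_0$ and $e_1$ into the Dieudonn\'e module $A\oplus F^{-1}A^\sharp$, that is, when $x\in A$ and $F^{-1}x\in F^{-1}A^\sharp$. As $A^\sharp\subseteq A$, we recover the description of \cite{KR}, Section 3:
\begin{equation}\label{cycle}
A\in\cZ(\ux)(\FF)\iff x_1,\dots,x_m\in A^\sharp.
\end{equation}
\end{para}

\begin{proof}[Proof of Prop.\ \ref{union}]
For $\Lambda\in\cS(\ux)$, we have $\cV(\Lambda)\subseteq\cZ(\ux)(\FF)$ by \eqref{stratum} and \eqref{cycle}.

Conversely, let $A\in\cZ(\ux)(\FF)$, and let $Y$ be the $O$-span of the $x_i$. By Thm.\ \ref{vw}(2), there is a vertex $\Lambda$ with $A\in\cV(\Lambda)$. From $Y\subseteq A^\sharp\subseteq A\subseteq\Lambda_W$ we get $Y\subseteq\Lambda_W\cap C=\Lambda$ and $h(Y,Y)\subseteq W\cap\QQ_{p^2}=O$. Lemma \ref{key}(2) gives a vertex $\hat\Lambda$ with
\[ Y\subseteq\hat\Lambda^\sharp=\Lambda^\sharp+Y\subseteq A^\sharp. \]
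Thus $\hat\Lambda\in\cS(\ux)$, and $A\in\cV(\hat\Lambda)$ by \eqref{stratum}.
\end{proof}

\section{Intersections of special cycles}

In this section we construct the paths and deduce the main theorem.

\begin{proof}[Proof of Thm.\ \ref{path}]
Put $M:=(\Lambda')^\sharp$. This lattice contains the $x_i$ and satisfies $h(M,M)\subseteq O$. We use induction on $k$. If $k=0$, then $M\subseteq\Lambda^\sharp$, which means $\Lambda\subseteq\Lambda'$.

Let $k\geq1$, and set
\[ Y:=M\cap p^{-1}\Lambda^\sharp. \]
Then $pY\subseteq\Lambda^\sharp$ and $h(Y,Y)\subseteq O$. Applying Lemma \ref{key}(1) to $\Lambda$, and then Lemma \ref{key}(2) to the result, we obtain vertices $\Lambda\subseteq\Lambda_1\supseteq\Lambda_2$ with
\[ \Lambda_1=\Lambda+Y,\qquad\Lambda_2^\sharp=\Lambda_1^\sharp+Y. \]
Since $h(x_i,\Lambda)\subseteq O$ and $h(x_i,Y)\subseteq h(M,M)\subseteq O$, we have $x_i\in\Lambda_1^\sharp\subseteq\Lambda_2^\sharp$ for all $i$. So $\Lambda_1$ and $\Lambda_2$ lie in $\cS(\ux)$. Finally, $p^kM\subseteq\Lambda^\sharp$ gives
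\[ p^{k-1}M\subseteq Y\subseteq\Lambda_2^\sharp, \]
and the induction hypothesis applies to $\Lambda_2$ and $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
Suppose that $\cZ(\ux)_\red$ is the disjoint union of two nonempty open and closed subsets $U$ and $U'$. Both are locally of finite type over $\FF$, so both have $\FF$-points. By Prop.\ \ref{union}, there are $\Lambda,\Lambda'\in\cS(\ux)$ such that $\cN_\Lambda$ meets $U$ and $\cN_{\Lambda'}$ meets $U'$. Join $\Lambda$ to $\Lambda'$ by a chain as in Thm.\ \ref{path}. The strata of this chain lie in the closed subscheme $\cZ(\ux)_\red$, because their $\FF$-points do. They are nonempty and irreducible, and of any two consecutive ones, one contains the other. Their union is therefore a connected subset of $\cZ(\ux)_\red$ meeting both $U$ and $U'$, a contradiction.
\end{proof}

\begin{remark}
The chain depends only on $\Lambda$, $\Lambda'$ and $k$. The same chain therefore lies in every $\cS(\ux)$ which contains its endpoints. This convexity property explains why the fundamental matrix plays no role.
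\end{remark}

\section{Complement: The recursive formulae}

The proof of the main theorem is complete. We add that Lemma \ref{key} also gives the description of $\cS(\ux)$ in \cite{Va}, Thms.\ 1.2 and 1.3. (The case of valuation $0$ is attributed there to Kudla and Rapoport.) The lemma and its proof are valid in any non-degenerate hermitian space $D$ over $\QQ_{p^2}$. We write $\cL_D$ and $\cS_D(\ux)$ for the corresponding sets of vertices, and $r_i$ for the valuation of $h(x_i,x_i)$.

\begin{prop}\label{rec}
Let $\ux=(x_1,\dots,x_m)$ be a tuple in $D$ with $T(\ux)$ integral.
\begin{enumerate}
\item Suppose that for each $i\leq l$ we have $r_i\in\{0,1\}$ and $h(x_i,x_j)=0$ for all $j\neq i$. Let $E:=\bigoplus_{i\leq l}p^{-r_i}Ox_i$, and let $D_\perp$ be the orthogonal complement of $E$ in $D$. Then $\Gamma\mapsto E\oplus\Gamma$ is an embedding of partially ordered sets
\[ \Phi:\cS_{D_\perp}(x_{l+1},\dots,x_m)\longrightarrow\cS_D(\ux). \]
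A vertex lies in $\cS_D(\ux)$ if and only if it is contained in some $\Phi(\Gamma)$. If $r_1=\dots=r_l=0$, then $\Phi$ is bijective.
\item A vertex $\Lambda$ lies in $\cS_D(p\ux)$ if and only if there are $\tilde\Lambda\in\cL_D$ and $\hat\Lambda\in\cS_D(\ux)$ with $\Lambda\subseteq\tilde\Lambda\supseteq\hat\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In its own span, $E$ is a vertex with dual $E^\sharp=\bigoplus_{i\leq l}Ox_i$. As $(E\oplus\Gamma)^\sharp=E^\sharp\oplus\Gamma^\sharp$, a lattice of the form $E\oplus\Gamma$ lies in $\cS_D(\ux)$ if and only if $\Gamma$ lies in $\cS_{D_\perp}(x_{l+1},\dots,x_m)$. So $\Phi$ is a well-defined embedding. Any vertex contained in $\Phi(\Gamma)$ has a larger dual, and hence lies in $\cS_D(\ux)$.

Now let $\Lambda\in\cS_D(\ux)$. Since $pE\subseteq E^\sharp\subseteq\Lambda^\sharp$, Lemma \ref{key}(1) shows that $\tilde\Lambda:=\Lambda+E$ is a vertex. It lies in $\cS_D(\ux)$, because every $x_j$ pairs integrally with $\Lambda$ and with $E$. For $u\in\tilde\Lambda$, the orthogonal projection $\sum_{i\leq l}h(u,x_i)h(x_i,x_i)^{-1}x_i$ therefore lies in $E\subseteq\tilde\Lambda$. Hence $\tilde\Lambda=E\oplus(\tilde\Lambda\cap D_\perp)$ is in the image of $\Phi$. If $r_1=\dots=r_l=0$, then $E=E^\sharp\subseteq\Lambda$, so $\tilde\Lambda=\Lambda$.

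(2) Let $Y$ be the $O$-span of the $x_i$. If $\Lambda\in\cS_D(p\ux)$, then by Lemma \ref{key} we may take $\tilde\Lambda=\Lambda+Y$ and $\hat\Lambda=(\tilde\Lambda^\sharp+Y)^\sharp$. Conversely, given $\tilde\Lambda$ and $\hat\Lambda$, we have $Y\subseteq\hat\Lambda^\sharp\subseteq\hat\Lambda\subseteq\tilde\Lambda$, and so $pY\subseteq\tilde\Lambda^\sharp\subseteq\Lambda^\sharp$.
\end{proof}

\begin{para}
For $D=C$ and $m=1$, the proposition gives Thm.\ 1.2 of \cite{Va}, once $\cL_{D_\perp}$ is identified with the building of $SU(D_\perp)$ as in \cite{Vo}, Section 3.

For Thm.\ 1.3 of \cite{Va}, let $x_1,\dots,x_m\in C$ be pairwise orthogonal with $0\leq r_1\leq\dots\leq r_m<\infty$. For $s\geq0$, let $D_s$ be the orthogonal complement of the $x_i$ with $r_i<2s$, and let $\ux^{(s)}$ consist of the $p^{-s}x_i$ with $r_i\geq2s$. Put
\[ S_s:=\cS_{D_s}(\ux^{(s)}),\qquad S_s':=\cS_{D_s}(p\ux^{(s)}). \]
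Then $S_0=\cS(\ux)$, and $S_s'=\cL_{D_s}$ as soon as $2s>r_m$. Part (1) of the proposition computes $S_s$ from $S_{s+1}'$, and part (2) computes $S_s'$ from $S_s$. These are the two steps of Vandenbergen's algorithm.
\end{para}

\end{document}
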